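# Exact modes of spin-orbit-coupled oligomers of arbitrary length and their stability

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider open strings of $N$ droplets of a binary Bose-Einstein condensate with spin-orbit (SO) coupling $\lambda$ and ratio $\kappa$ of the cross- and self-attraction. All linear eigenmodes which keep their shape in the nonlinear system are found, for all $N$, $\lambda$ and $\kappa$. They exist precisely when $N+1$ is divisible by 2 or 3. For $\kappa\le1$ and every odd $N$, the circularly polarized mode with zero linear eigenvalue (EV) is spectrally stable if and only if its chemical potential obeys $\mu\le-2\sqrt{1+4\lambda^2}\cos[\pi/(N+1)]$. A power-law lower bound on its nonlinear lifetime is derived too. For $\kappa>9/7$ this mode is unstable at all $N$, $\lambda$ and $\mu$, and the constant $9/7$ is sharp. For any $\kappa>1$ and all but at most one value of $\mu$, it is unstable in all sufficiently long strings, even where the infinite lattice is stable. Stability conditions are also obtained for the exact modes with nonzero EVs.

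**Short chains of coupled condensates admit a few nonlinear states which have exactly the shape of linear modes. In SO-coupled chains such states were known for several small sizes, and their properties appeared to be set by the parity of the number of sites. Here the problem is treated analytically for any size. The existence of the states obeys a different arithmetic rule. Their stability depends on the spin degree of freedom: it is harmless if the self-attraction dominates, and destroys the zero-eigenvalue state in long chains if the cross-attraction does.**

## I. Introduction

SO-coupled oligomers were introduced by Gligorić *et al.* [1] as truncations of the lattice of Ref. [2]. They found exact nonlinear modes of the dimer, trimer and pentamer, along with stability boundaries for $N=3$ and $5$. They concluded that the parity of $N$ is the decisive factor, and that the boundaries for the circularly polarized modes do not depend on $\kappa$.

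The one-component problem is well understood. It includes the self-trapping in the dimer [3], the trimer with an empty central site [4], and standing waves in the infinite lattice [5]; see Ref. [6] for recent work on finite chains. Shape-preserving modes of scalar oscillator chains with fixed ends were studied in Refs. [7,8], and the divisibility of $N+1$ by 2 or 3 appears in Ref. [7]. The scalar parts of our calculation follow these lines. The new element is the spin sector at $\kappa\ne1$. There the SO coupling cannot be gauged away, and the perturbation problem does not separate into standing waves.

Two further ideas are borrowed. Reflections at the ends may destabilize a long system with a stable bulk [9,10], as seen recently in quadratic bosonic chains [11,12]. The action stored in a well-separated group of high frequencies is nearly conserved [13,14].

The perturbation problem is set up in Sec. II, and the exact modes are classified in Sec. III. The zero-EV mode is addressed in Sec. IV for $\kappa\le1$, and in Secs. V and VI for $\kappa>1$. Section VII deals with nonzero EVs, and Sec. VIII concludes the paper.

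## II. The model equations

For $n=1,\dots,N$, with $N\ge2$, $\phi^\pm_0=\phi^\pm_{N+1}=0$, $\lambda>0$ and $\kappa\ge0$, the model is [1]

$$
i\dot\phi_n^\pm=-\tfrac12(\phi^\pm_{n+1}+\phi^\pm_{n-1})-\left(|\phi_n^\pm|^2+\kappa|\phi_n^\mp|^2\right)\phi_n^\pm\pm\lambda(\phi^\mp_{n+1}-\phi^\mp_{n-1}).\tag{1}
$$

Let $C=\frac12\sqrt{1+4\lambda^2}$ and $\theta=\arctan2\lambda\in(0,\pi/2)$. We measure time in units of $1/C$ and densities in units of $C$, and apply the usual one-dimensional spin rotation [15],

$$
a_n=e^{in\theta}(\phi_n^++i\phi_n^-)/\sqrt2,\qquad b_n=e^{-in\theta}(\phi_n^+-i\phi_n^-)/\sqrt2 .
$$

Equation (1) becomes

$$
\begin{aligned}
i\dot a_n&=-a_{n+1}-a_{n-1}-\tfrac{1+\kappa}2\rho_na_n-\tfrac{1-\kappa}2S_ne^{2in\theta}b_n,\\
i\dot b_n&=-b_{n+1}-b_{n-1}-\tfrac{1+\kappa}2\rho_nb_n-\tfrac{1-\kappa}2S_ne^{-2in\theta}a_n,
\end{aligned}\tag{2}
$$

where $\rho_n=|a_n|^2+|b_n|^2$ and $S_n=|\phi_n^+|^2-|\phi_n^-|^2=2\,\mathrm{Re}(\bar a_nb_ne^{2in\theta})$. The linear eigenmodes are

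$$
(a_n,b_n)=(a,b)\sin kn,\qquad k=\frac{j\pi}{N+1},\quad j=1,\dots,N,\tag{3}
$$

with EVs $\mu^{(0)}=-2C\cos k$ in the original units.

For $k=\pi/2$, $\pi/3$ or $2\pi/3$, all nonzero values of $|\sin kn|$ coincide. Then Eq. (3) with $b=0$ solves Eq. (2), with

$$
|a_n|^2=\frac{2\nu}{1+\kappa}\ \text{ at the occupied sites},\qquad \mu=-C(2\cos k+\nu),\qquad\nu>0.\tag{4}
$$

We call these modes *circular*, as they have $\phi_n^+=i\phi_n^-$. Those with $a=0$ are their time-reversed copies. At $\kappa=1$ the $U(2)$ symmetry makes every spinor $(a,b)$ equivalent to a circular one.

Let $\Pi$ project onto the $M$ occupied sites, and let $(T_\vartheta\xi)_n=e^{i\vartheta}\xi_{n+1}+e^{-i\vartheta}\xi_{n-1}$. In the rotating frame, with $a_n$ real, the perturbations of $a_n$ and of $e^{2in\theta}b_n$ decouple. Each obeys

$$
i\dot\xi=L\xi-\delta\,\Pi(\xi+\bar\xi),\qquad L=-T_\vartheta+2\cos k+\nu(1-\Pi),\tag{5}
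$$

where

$$
\text{density sector: }\ \vartheta=0,\ \delta=\nu;\qquad\quad\text{spin sector: }\ \vartheta=-2\theta,\ \delta=\nu\,\frac{1-\kappa}{1+\kappa}.
$$

For $\xi=ue^{-i\omega t}+\bar ve^{i\bar\omega t}$, the frequencies in a sector are the $2N$ zeros of the even polynomial $\det\mathcal H(\omega)$, with

$$
\mathcal H(\omega)=\begin{pmatrix}L-\delta\Pi-\omega&-\delta\Pi\\-\delta\Pi&\bar L-\delta\Pi+\omega\end{pmatrix}.
$$

A mode is called *stable* if all frequencies in both sectors are real.

No two empty sites are adjacent, so they are easily eliminated. Put $\nu_0=\nu+2\cos k$ and, on the occupied sites, $h=\Pi(T_\vartheta-2\cos k)\Pi$ and $K=\Pi T_\vartheta(1-\Pi)T_\vartheta\Pi\ge0$. The Schur complement is $-F$, where

$$
F=\begin{pmatrix}A+\delta&\delta\\\delta&B+\delta\end{pmatrix},\qquad A=h+\omega+\frac K{\nu_0-\omega},\qquad B=\bar h-\omega+\frac{\bar K}{\nu_0+\omega},\tag{6}
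$$

and $\det\mathcal H=(\nu_0^2-\omega^2)^{N-M}\det F$.

**Comparison principle.** *Let $0\le h\le h_0$, $K\le K_0$ and $0\le\delta\le\nu$. Let $F_0$ be the $2\times2$ matrix obtained from Eq. (6) by replacing $h,K,\delta$ with the numbers $h_0,K_0,\nu$. If $\det F_0(\omega_0)<0$ at some $\omega_0\in(0,\nu_0)$, then all frequencies are real. Of the $N$ pairs $\pm\omega$, exactly $M$ have $|\omega|<\omega_0$.*

To prove it, let $\mathcal N(\omega)$ be the number of negative eigenvalues of $\mathcal H(\omega)$ at real $\omega$. It equals $N$ for large $\omega$. For $|\omega|<\nu_0$ it equals the number of positive eigenvalues of $F$. Across a frequency, $\mathcal N$ changes by at most $\dim\ker\mathcal H$, which does not exceed the multiplicity of that frequency.

The matrix $F(\omega_0)$ is positive on the subspace $v=0$. Since $F\le F_0\otimes1$, it is negative on another $M$-dimensional subspace. Thus it is invertible, and $\mathcal N(\omega_0)=M$. Further, $F(0)\ge0$. If $F(0)>0$, then $\mathcal N(0)=2M$. This forces $M$ frequencies in $(0,\omega_0)$ and $N-M$ above $\omega_0$, which with their negatives exhaust the spectrum. If $F(0)$ is singular, add $\varepsilon$ to $h$ and $h_0$, and let $\varepsilon\to+0$.

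## III. Exact modes of the spin-orbit-coupled $N$-mer

By an *exact mode* we mean an eigenvector (3) which is also a stationary state of the nonlinear system.

**Result 1.** *The complete list of exact modes is as follows.*

1. *The modes with $k=\pi/2,\pi/3,2\pi/3$, with an arbitrary spinor if $\kappa=1$, and with a circular one otherwise.*
2. *At $\lambda=1/2$, the modes with $k=\pi/2$ whose first site is pure ($S_1=\pm\rho_1$) or balanced ($S_1=0$).*
3. *At $\lambda=1/2$ and $\kappa=0$ or $3$, modes with $k=\pi/4,3\pi/4$ in which pure and balanced sites alternate. The odd sites are pure for $\kappa=0$ and balanced for $\kappa=3$.*

*In particular, exact modes exist if and only if $N+1$ is divisible by 2 or 3.*

An eigenvector is exact if and only if $(|\phi_n^\pm|^2+\kappa|\phi_n^\mp|^2)\phi_n^\pm=\nu\phi_n^\pm$ with a common $\nu$. For $\kappa=1$ this means $\rho_n=\nu$ at all occupied sites. For $\kappa\neq1$, each occupied site must be pure with $\rho_n=\nu$, or balanced with $\rho_n=2\nu/(1+\kappa)$. By Eq. (3),

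$$
S_n/\rho_n=r\cos(2n\theta+\chi),\qquad r=2|ab|/(|a|^2+|b|^2)\le1,
$$

with a constant $\chi$. If $\kappa=1$ or $r=0$, all nonzero densities coincide. Comparing sites 1 and 2 gives $\cos k=0$ or $4\cos^2k=1$, which is case 1.

Now let $\kappa\ne1$ and $r>0$. Then $2n\theta+\chi$ is a multiple of $\pi/2$ at every occupied site. If $k=\pi/2$, sites 1 and 3 have equal densities and hence the same type. Therefore $4\theta=\pi$, which is case 2.

If $k\neq\pi/2$, sites 1 and 2 are both occupied, so $2\theta=\pi/2$ and the types alternate. The ratio $\rho_2/\rho_1=4\cos^2k$ equals $[2/(1+\kappa)]^{\pm1}\ne1$. Hence $N\ge3$ and site 3 is occupied. The condition $\rho_3=\rho_1$ gives $\sin4k=0$, so $\rho_2/\rho_1=2$ and $\kappa=0$ or $3$. This is case 3. Conversely, all the listed states meet the conditions above.

Thus the octamer has exact modes although $N$ is even. The pentamer has two families, with the patterns $(1,\pm1,0,\mp1,-1)$, in addition to those of Ref. [1].

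## IV. Odd oligomers with dominant self-attraction

Let $N=2M-1\ge3$ and $k=\pi/2$, so that $h=0$, $\nu_0=\nu$ and $\mu=-C\nu$. The matrix $K$ is the odd-site block of $T_\vartheta^2$. It is tridiagonal, with diagonal $(1,2,\dots,2,1)$ and off-diagonal entries $e^{\pm2i\vartheta}$. Its eigenvalues are $s_j^2$, where

$$
s_j=2\cos\frac{j\pi}{N+1},\qquad j=1,\dots,M,\qquad s\equiv s_1,\qquad s_M=0.
$$

If $K$ is real, Eq. (6) separates, and

$$
\det\mathcal H=-\omega^2\prod_{j=1}^{M-1}\left[\omega^4-(\nu^2+2s_j^2)\omega^2+s_j^2(s_j^2+2\delta\nu)\right].\tag{7}
$$

This applies to the density sector, and to the spin sector at $\lambda=1/2$. For $\lambda\ne1/2$ the spin sector does not separate. In that case the null vectors of $K$ and $\bar K$ are linearly independent, because $e^{8i\theta}\ne1$.

**Result 2.** *For $0\le\kappa\le1$, all $\lambda$ and all odd $N$, the circular zero-EV mode is stable if and only if $\nu\ge2s$, that is,*

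$$
\mu\le-2\sqrt{1+4\lambda^2}\,\cos\frac{\pi}{N+1}.\tag{8}
$$

At $\delta=\nu$ the brackets in Eq. (7) have discriminants $\nu^2(\nu^2-4s_j^2)$. Hence the density sector is stable exactly for $\nu\ge2s$. For $\nu>2s$, the roots of the first bracket are

$$
\omega_\pm^2=s^2+\tfrac12\nu^2\pm\tfrac12\nu\sqrt{\nu^2-4s^2},\qquad0<\omega_-<\omega_+<\nu .\tag{9}
$$

With $h_0=0$ and $K_0=s^2$, one has $\det F_0=(\omega^2-\omega_-^2)(\omega^2-\omega_+^2)/(\nu^2-\omega^2)$. The comparison principle then applies to the spin sector for every $\omega_0\in(\omega_-,\omega_+)$. The case $\nu=2s$ follows by continuity.

For $N=3$ and $5$, Eq. (8) reproduces the boundaries of Ref. [1]. The mode is a saddle of the energy, so Result 2 alone does not control its nonlinear evolution. The gap in the spectrum does.

**Result 3.** *Let $\nu>2s$, and let either $\kappa=1$, or $0\le\kappa<1$ and $\lambda\ne1/2$. For every positive integer $m<\omega_+/\omega_-$ there is $c>0$ with the following property. Any solution of Eq. (1) starting within a distance $\epsilon<c$ of the mode stays within $\epsilon/c$ of it, modulo the global phase, for $|t|\le c\,\epsilon^{-m}$.*

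No further nonresonance condition is required. The exponent grows with the nonlinearity, as $\omega_+/\omega_-\simeq\nu/(\sqrt2s)$ at large $\nu$.

Let first $\kappa<1$. We compare the solution with the exact mode $U$ having the same norm $P$, which changes $\nu$ by $O(\epsilon)$. All estimates below are uniform under such changes. Write the state as

$$
e^{i\varphi}\left(\sqrt{P-|z|^2}\,U/|U|+z\right),\qquad z\perp U.
$$

The variables $z$ are canonical, and the energy $H(z)$, counted from its value at $z=0$, is analytic with a critical point there. The linearization is Eq. (5) without the density block $s_M=0$.

In the remaining density blocks and in the spin sector, $F(0)>0$. All the bounds in the count of Sec. II are therefore attained. This means that the frequencies are semisimple, and that the eigenvalues of $\mathcal H$ cross zero upward for $0<\omega<\omega_0$ and downward for $\omega>\omega_0$. So $|u|^2-|v|^2$ is negative for the low frequencies and positive for the high ones. In normal coordinates the quadratic energy is

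$$
H_2=\sum_{\rm high}\omega_j|z_j|^2-\sum_{\rm low}\omega_j|z_j|^2,
$$

with the low frequencies in $(0,\omega_-]$ and the high ones not below $\omega_+$.

If $\omega>\nu$ and $\omega(\omega-\nu)>s^2$, the two diagonal blocks of $\mathcal H$ are definite with opposite signs, so $\mathcal H$ is invertible. Thus no frequency exceeds $\nu+s^2/\nu<\nu+s/2$. From $\omega_+^2+\omega_-^2=\nu^2+2s^2$ we get $s<\omega_-$ and

$$
\nu-\omega_+=\frac{\omega_-^2-2s^2}{\nu+\omega_+}<\frac{\omega_-}2 .
$$

Hence the high frequencies lie in $[\omega_+,\omega_++\omega_-]$.

Put $I=\sum_{\rm high}|z_j|^2$. Consider a monomial of degree at most $m+1$ which does not commute with $I$. Up to conjugation, it has $p$ high factors $z_j$, $p'<p$ high factors $\bar z_j$, and $l$ low factors. Its frequency is at least

$$
p\omega_+-p'(\omega_++\omega_-)-l\omega_-\ge\omega_+-m\omega_->0 .
$$

Birkhoff normalization therefore removes all such monomials by a near-identity canonical map, after which $\dot I=O(|z|^{m+2})$. The function $W=2(\omega_++\omega_-)I-H$ is comparable to $|z|^2$ and obeys $|\dot W|\le\mathrm{const}\cdot W^{1+m/2}$. Integration gives the claim.

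At $\kappa=1$, subtract from $H$ a small positive multiple of the conserved quantity $\sum|b_n|^2$. This only rotates the phase of $b$. The spin sector is then governed by $L$ minus a small constant. The eigenvalues of $L$ lie in $[-s^2/\nu,0]$ and $[\nu,\nu+s^2/\nu]$, so $H_2$ has the same form as above, and the argument is unchanged.

## V. Odd oligomers with dominant cross-attraction

For $\kappa>1$ put $d=-\delta=\nu(\kappa-1)/(\kappa+1)\in(0,\nu)$. Let $\Lambda$ be the largest eigenvalue of $K+\bar K$ in the spin sector.

**Result 4.** *The circular zero-EV mode is unstable whenever $4d\nu>\Lambda$. For $\kappa>9/7$ it is unstable at all odd $N$, all $\lambda$ and all $\mu$. The constant $9/7$ cannot be lowered.*

We may assume $\nu\ge2s\ge2\sqrt2$, as otherwise the density sector is unstable. At $\lambda=1/2$ we have $\Lambda=2s^2$, and the first bracket in Eq. (7) has a root $\omega^2<0$.

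Let $\lambda\ne1/2$, and let $\omega\in(-\nu,\nu)$. On the subspace $v=-u$, the form $F$ equals $K/(\nu-\omega)+\bar K/(\nu+\omega)>0$. On the subspace $u=\sqrt{\nu-\omega}\,w$, $v=\sqrt{\nu+\omega}\,w$, it equals

$$
K+\bar K-2\omega^2-2d\nu-2d\sqrt{\nu^2-\omega^2}\le K+\bar K-4d\nu<0 .
$$

Here we used $d\sqrt{\nu^2-\omega^2}\ge d(\nu^2-\omega^2)/\nu\ge d\nu-\omega^2$. Both subspaces have dimension $M$, so $F$ is invertible and there are no frequencies in $(-\nu,\nu)$.

If all frequencies were real, the sum of their squares would be at least $2N\nu^2$. But this sum is the trace of the square of $\mathrm{diag}(1,-1)\,\mathcal H(0)$, namely

$$
2\,\mathrm{tr}(L-\delta\Pi)^2-2M\delta^2=2(M-1)(\nu^2+4)<2(2M-1)\nu^2 .
$$

This proves the first assertion. The second follows because, for $\kappa>9/7$ and $\nu\geq2s$, we have $4d\nu>\nu^2/2\ge2s^2\ge\Lambda$.

At $\lambda=1/2$, Eq. (7) yields the whole stability region for $\kappa>1$:

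$$
4\cos\frac\pi{N+1}\le\nu\le\sqrt{\frac{2(\kappa+1)}{\kappa-1}}\,\sin\frac\pi{N+1}.\tag{10}
$$

For $N=3$ it is nonempty exactly when $\kappa\le9/7$, which proves the sharpness.

The trimer can be solved at all $\lambda$ and $\kappa$. Here $K=2\mathcal P$, where $\mathcal P$ is a rank-one projector with $\mathrm{tr}\,\mathcal P\bar{\mathcal P}=\cos^24\theta$. Put $Q=(2-\omega^2)^2-\nu^2\omega^2$. Then $A^{-1}+B^{-1}=p_1\mathcal P+p_2\bar{\mathcal P}$, with $p_1+p_2=4\nu/Q$ and $p_1p_2=-4/(\omega^2Q)$. The identity $\det F=\det A\,\det B\,\det[1+\delta(A^{-1}+B^{-1})]$ gives

$$
\omega^6-(\nu^2+4)\omega^4+4(1+\delta\nu)\omega^2-4\delta^2\sin^24\theta=0 .\tag{11}
$$

The trimer is stable if and only if $\nu\ge2\sqrt2$ and this cubic in $\omega^2$ has three nonnegative roots.

In particular, the trimer and pentamer modes displayed in Ref. [1] for $\kappa=1.5$ are unstable at every $\mu$. The six stability EVs listed there for the trimer are those of the reduced one-component equation, and do not include the spin sector.

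## VI. Long oligomers

Define $\alpha\in[0,\pi/2]$ by $\cos\alpha=|\cos4\theta|$, and put $\eta=d\nu$.

**Result 5.** *Fix $\kappa>1$, $\lambda>0$ and $\mu<0$, excluding the single value of $\mu$ at which $\eta=1-\cos\alpha$. Then the circular zero-EV mode is unstable for all sufficiently large odd $N$.*

Equations (8) and (10) settle the cases $\nu<4$ and $\alpha=0$. So let $\nu\ge4$ and $\alpha>0$. By staggering and complex conjugation, we may take

$$
(Ku)_j=2u_j-e^{-i\alpha}u_{j+1}-e^{i\alpha}u_{j-1},\qquad u_{j+1}=e^{i\alpha}u_j\ \text{ at }j=0,M .\tag{12}
$$

The same holds for $\bar K$ and $v$, with $\alpha\to-\alpha$. It follows that $\Lambda\le4+4\cos\alpha$, strictly if $\alpha<\pi/2$. Hence Result 4 covers all nonexcluded $\eta\ge1+\cos\alpha$, and we assume $\eta<1+\cos\alpha$.

**The secular equation.** On plane waves $z^j=e^{iqj}$, the matrices $K$ and $\bar K$ act as $K_\pm=2-2\cos(q\mp\alpha)$, and $A,B$ become numbers. The bulk equations have solutions $(u_j,v_j)=(B,A)z^j$, provided that

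$$
\mathcal D\equiv[K_++(\omega-d)(\nu-\omega)]\,[K_--(\omega+d)(\nu+\omega)]-d^2(\nu^2-\omega^2)=0 .\tag{13}
$$

The function $z^2\mathcal D$ is a monic quartic in $z$ with constant term 1. At $\omega=0$, Eq. (13) reads

$$
(\cos q-\cos\alpha)^2=\eta(1-\cos\alpha\cos q).
$$

It has two roots, $\cos q_1\in(-1,\cos\alpha)$ and $\cos q_3>\cos\alpha$, whose product is $\cos^2\alpha-\eta$. We take $q_1\in(0,\pi)$. If $\eta<1-\cos\alpha$, then $q_3\in(0,\pi)$. If $\eta>1-\cos\alpha$, then $q_3=i\gamma$ with $\gamma>0$.

The four wavenumbers $q_1$, $q_2=-q_1$, $q_3$, $q_4=-q_3$ are simple roots. They extend analytically to small $\omega$, with zero sum. Since $\mathcal D(-q,-\omega)=\mathcal D(q,\omega)$, we have $q_{2,4}(\omega)=-q_{1,3}(-\omega)$. Define

$$
f=q_1+q_2,\qquad x=\tfrac12(q_1-q_2),\qquad y=\tfrac12(q_3-q_4).
$$

The functions $x$ and $y$ are even in $\omega$. The slope $f'(0)=2q_1'(0)$ is real and nonzero, because $\partial_\omega\mathcal D=4(\nu+d)\sin\alpha\sin q_1\ne0$ at that root.

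For a plane wave, the two boundary expressions in Eq. (12) are proportional to $Rz^j$ and $z^j$, where

$$
R=\frac{B\,(z-e^{i\alpha})}{A\,(z-e^{-i\alpha})}.
$$

Thus, for $M\ge4$, a small $\omega$ is a frequency if the determinant with rows $(1)$, $(R_i)$, $(z_i^M)$, $(R_iz_i^M)$ vanishes. Expand it in $2\times2$ minors, write $R_{ij}=R_i-R_j$, and use $R_{13}R_{24}=R_{12}R_{34}+R_{14}R_{23}$. The condition becomes

$$
E_M(\omega)\equiv\cos Mf-\cos Mx\cos My-\beta\sin Mx\sin My=0,\qquad\beta=-1-\frac{2R_{14}R_{23}}{R_{12}R_{34}}.\tag{14}
$$

At $\omega=0$, $R=e^{2i\alpha}(z-e^{-i\alpha})/(z-e^{i\alpha})$ is a Möbius function of $z$. The $R_i$ are then distinct and have the same cross-ratio as the $z_i$, which gives

$$
\beta(0)=\frac{1-\cos q_1\cos q_3}{\sin q_1\sin q_3}.\tag{15}
$$

**Absence of phase locking.** The $q_i$ continue analytically along any path which avoids the finitely many zeros of the discriminant. At $\omega=\nu$ we have $\mathcal D=K_+[K_--2\nu(\nu+d)]$. Near this point the roots are, modulo $2\pi$,

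$$
\alpha\pm c_0\sqrt{\nu-\omega}+O(\nu-\omega),\qquad\pi-\alpha\pm i\gamma_0+O(\nu-\omega).
$$

Here $\gamma_0>0$ since $2\nu(\nu+d)>4$, and

$$
c_0^2=d-\nu+\frac{2\nu d^2}{K_-(\alpha)-2\nu(\nu+d)}<0.
$$

Suppose that $\sum m_iq_i$ is a real constant, with real $m_i$. The square-root term forces the two coefficients of the first pair to be equal. The imaginary part at $\omega=\nu$ forces the same for the second pair. Consequently, $x$ is never constant. When $q_3$ is real, neither is $x-p(x-y)$ for any integer $p$, because $|1-p|\ne|p|$.

When $q_3$ is real, $x-y=q_1+q_4$ is not constant either. Otherwise $q_1,q_4$ would continue to one of the two pairs, and their sum would be $\pm2\alpha$ modulo $2\pi$. At $\omega=0$, however,

$$
\cos(q_1-q_3)>\cos^2\alpha-\eta>\cos^2\alpha+\cos\alpha-1\ge\cos2\alpha .
$$

Now assume that the mode is stable for infinitely many $M$, and consider only those $M$.

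**The case $\eta>1-\cos\alpha$.** Take a small imaginary $\omega_*\ne0$ with $x'(\omega_*)\ne0$. Then $x(\omega_*)$ is real and $\mathrm{Im}\,y(\omega_*)>|\mathrm{Im}f(\omega_*)|$. Also $\beta(\omega_*)\ne\pm1$, because $\beta(0)$ is imaginary. Put $\omega=\omega_*+\zeta/M$. Along a subsequence, locally uniformly in $\zeta$,

$$
2e^{iMy}E_M\to-\cos X-i\beta(\omega_*)\sin X,\qquad X=X_0+x'(\omega_*)\zeta,
$$

with a real $X_0$. The limit has isolated zeros. By Hurwitz's theorem $E_M$ has zeros tending to $\omega_*$, which contradicts the stability.

**The case $\eta<1-\cos\alpha$.** Here $x,y,f$ are real for small real $\omega$, and $\beta(0)>1$ by Eq. (15). As there is no phase locking, there are real $\omega_*$ arbitrarily close to 0 at which $\tau=x'/(x'-y')$ is finite and not an integer.

Near such an $\omega_*$, consider $r$ consecutive solutions of $M(x-y)\in\pi\mathbb Z$. As $M\to\infty$, the phase $Mx$ advances by $\pi\tau+o(1)$ from each of them to the next. The mean of $\sin^2Mx$ over these points is therefore at least

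$$
\frac12-\frac1{2r|\sin\pi\tau|}-o(1),
$$

which exceeds $1/3$ for a large fixed $r$. A diagonal choice gives a subsequence of $M$ and real points $\omega_M\to0$, at which $M(x-y)\in\pi\mathbb Z$ and $\sin^2Mx\ge1/3$.

Since $x'(0)=y'(0)=0$, along a further subsequence

$$
E_M(\omega_M+\zeta/M)\to\cos\left(X_1+f'(0)\zeta\right)\mp\left[1+(\beta(0)-1)\sin^2X_0\right],
$$

locally uniformly, with real $X_0,X_1$ and $\sin^2X_0\ge1/3$. The bracket exceeds 1, so the limit has nonreal zeros. Hurwitz's theorem again gives nonreal frequencies. This completes the proof of Result 5.

The ends are essential for this instability. For $\nu\ge4$, $\alpha>0$ and $d=0$, the roots $\omega$ of Eq. (13) at real $q$ solve $\omega^2\mp\nu\omega=K_\pm$. They are real and distinct, since $K_+$ and $K_-$ never vanish together. By compactness in $q$, they remain real for small $d$. The density sector is stable for $\nu\ge4$ as well. So for $\kappa$ slightly above 1 the infinite lattice is stable, while every sufficiently long open string is unstable.

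## VII. Exact modes originating from nonzero eigenvalues

Let $N=3J-1$. Put $g=\nu$ for $k=\pi/3$, and $g=-\nu$ for $k=2\pi/3$.

**Result 6.** *The squared frequencies $Z$ of the density sector are $0$, $4(1-g)$, and the roots of*

$$
Z^3-(g^2-2g+9)Z^2+\left[2Y_j(3-g)-4g^3\right]Z-Y_j(Y_j-4g^3)=0,\tag{16}
$$

*where $Y_j=4\cos^2(j\pi/2J)$ and $j=1,\dots,J-1$. At $\kappa=1$, the mode is stable if and only if all these $Z$ are real and nonnegative. The mode with $k=\pi/3$ is unstable for $\nu>1$ at any $\kappa$. For $0\le\kappa\le1$ and all $N$ and $\lambda$, the circular mode with $k=2\pi/3$ is stable for $\nu\ge9$, and no smaller constant serves for all $N$.*

Staggering maps the density problem for $k=2\pi/3$ onto that for $k=\pi/3$ with $\nu\to-\nu$, so it suffices to treat the latter. The values $Z$ are the eigenvalues of $L(L-2g\Pi)$.

Let $e_n$ be the site vectors, $e_l^\pm=(e_{3l-2}\pm e_{3l-1})/\sqrt2$, and $p=j\pi/J$. The three vectors

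$$
\sum_l\sin\left[(l-\tfrac12)p\right]e_l^+,\qquad-\sum_l\cos\left[(l-\tfrac12)p\right]e_l^-,\qquad\sum_l\sin(lp)\,e_{3l}
$$

span an invariant subspace. On it $\Pi=\mathrm{diag}(1,1,0)$ and

$$
L=\begin{pmatrix}0&0&-\sqrt2\cos\frac p2\\0&2&-\sqrt2\sin\frac p2\\-\sqrt2\cos\frac p2&-\sqrt2\sin\frac p2&1+g\end{pmatrix},
$$

which gives Eq. (16). The remaining vectors $\sum(-1)^le_l^+$ and $\sum e_l^-$ give $Z=0$ and $Z=4(1-g)$. For $J=1$, the latter is the familiar self-trapping instability of the in-phase dimer [3]. At $\kappa=1$ the spin sector has $\delta=0$, so its frequencies are real.

For $k=2\pi/3$ we have $0\le h\le2$, $K\le2$ and $\nu_0=\nu-1$. With $h_0=K_0=2$,

$$
\left[(\nu-1)^2-\omega^2\right]\det F_0=\omega^4-(\nu^2+2\nu+9)\omega^2+4\nu^3 .\tag{17}
$$

At $\omega_0^2=6\nu$ this equals $-2\nu(\nu-3)(\nu-9)$. For $\nu>9$ it is negative and $\omega_0<\nu_0$, so the comparison principle applies to both sectors. The case $\nu=9$ follows by continuity.

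Finally, $Y_{J-1}\to0$ as $J\to\infty$, and two roots of Eq. (16) tend to those of the quadratic (17) in $\omega^2$. Its discriminant, $(\nu-9)(\nu^3-3\nu^2-5\nu-9)$, is negative for $5\le\nu<9$. Long strings are therefore unstable in that range.

## VIII. Conclusion

We have classified the exact modes of SO-coupled oligomers of every size. Their existence depends on the divisibility of $N+1$ by 2 or 3, rather than on parity alone. For the circular zero-EV mode, the Manakov point $\kappa=1$ separates two regimes. At and below it, Eq. (8) is the exact stability condition for every length, and Result 3 bounds the nonlinear lifetime. Above it, spin perturbations destabilize the mode in long strings, and in all strings once $\kappa>9/7$.

Several questions remain. For $1<\kappa\le9/7$, the full stability set at finite $N$ was obtained only for $N=3$ and for $\lambda=1/2$. Result 5 omits one value of $\mu$. We did not address the stability of the additional modes at $\lambda=1/2$, nor the spin sector of the modes of Sec. VII beyond Result 6. The shape-changing branches found numerically in Ref. [1] were not considered.
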